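\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\D}{\mathcal D}
\newcommand{\oD}{\overline{\mathcal D}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathcal I}
\newcommand{\sq}{\mathbin{\square}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dg}{\rightsquigarrow}
\newcommand{\hp}{\tfrac{\pi}{2}}
\DeclareMathOperator{\Face}{Face}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\newenvironment{stmt}[1]{\head{#1}\itshape}{\par\medskip}
\newenvironment{pf}{\par\noindent\textbf{Proof.}\ }{\hfill$\blacksquare$\par\medskip}

\title{Triples in the Shilov boundary of an arbitrary bounded symmetric domain: orbits and degenerations}
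\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the triples in the Shilov boundary $S$ of any bounded symmetric domain $\D$ up to the action of $G=\Aut(\D)_0$, without assuming that $\D$ is of tube type. We also determine the topology of the orbit space, and hence all orbit closures. For irreducible $\D$ the answer depends only on the rank of $\D$ and on the rank of the Peirce $1$-space of a maximal tripotent.

\noindent Keywords: bounded symmetric domain, Shilov boundary, Siegel domain, Cartan invariant, Maslov index, orbit closure, Jordan triples

\noindent MSC: 32M15, 17C37, 22F30, 15A21
\end{abstract}

\section*{Introduction}

Let $\D$ be a bounded symmetric domain, viewed as the open unit ball of a positive hermitian Jordan triple $V$. We denote its Shilov boundary by $S$ and put $G=\Aut(\D)_0$. Clerc and Neeb [CN06] classified the $G$-orbits in $S^3=S\times S\times S$ for domains of tube type. They showed that every triple can be moved into the boundary torus of a maximal polydisc, and that five integers, one of them the Maslov index, separate the orbits. They also observed that for the other domains the first statement is false and there are infinitely many orbits. Here we classify the orbits for \emph{every} bounded symmetric domain, and we determine the topology of $S^3/G$. Since $G$ and $S$ factor along with $\D$, we assume that $\D$ is irreducible, of rank $r$.

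All triples are assembled from the following elementary ones.
\begin{itemize}
\item The four degenerate triples in the unit circle $\T$, of rank one:
\[\eps_0=(1,1,1),\quad \eps_1=(-1,1,1),\quad \eps_2=(1,-1,1),\quad \eps_3=(1,1,-1).\]
\item For $|\theta|\le\hp$ and $\sigma=\tan\frac\theta2$, the triple $[\theta]=\big((1,0),(-1,0),(-i\sigma,\sqrt{1-\sigma^2})\big)$ in the unit sphere of $\C^2$, also of rank one. The parameter $\theta$ is Cartan's angular invariant.
\item One triple of rank two, in the Shilov boundary of the ball of $2\times3$ matrices:
\[J=\left(\begin{pmatrix}1&0&0\\0&1&0\end{pmatrix},\ -\begin{pmatrix}1&0&0\\0&1&0\end{pmatrix},\ \frac13\begin{pmatrix}1&-2i&2\\-2i&-1&2i\end{pmatrix}\right).\]
\end{itemize}
A \emph{type} is a formal sum of these. Let $\nu$ be the number of its summands which are equal to $J$ or to some $[\theta]$ with $|\theta|<\hp$. Let $s$ be the rank of the Jordan triple $V_1(e)$, where $e\in S$; its values are given in Table 1. Our first result (Theorem III.3) is that
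\begin{center}
\emph{the $G$-orbits in $S^3$ correspond bijectively to the types of rank $r$ with $\nu\le s$.}
\end{center}
The case $s=0$ is the theorem of Clerc and Neeb. The summand $J$ is exactly what prevents a triple from being moved into the boundary of a maximal product of discs and two-dimensional balls (Corollary III.5).

\begin{center}
Table 1.\\[4pt]
\begin{tabular}{|c|c|c|c|c|}\hline
$\D$ & tube type & $I_{r,r+b}$, $b\ge1$ & $II_{2r+1}$ & $V$ ($r=2$)\\\hline
$G$, locally & & $\mathrm{SU}(r,r+b)$ & $\mathrm{SO}^*(4r+2)$ & $E_{6(-14)}$\\\hline
$V_1(e)$ & $0$ & $M_{r,b}(\C)$ & $M_{1,2r}(\C)$ & spin factor $\C^8$\\\hline
$s$ & $0$ & $\min(r,b)$ & $1$ & $2$\\\hline
\end{tabular}
\end{center}

To describe the topology, give $[\theta]$ the angle $\theta$ and give $J$ the two angles $\pm\hp$. Let $p_\varphi$ and $q_\varphi$ count the angles of a type which are $>\varphi$ and $<\varphi$, and let $m_i$ be the multiplicity of $\eps_i$. Consider the family $\I$ of integer-valued functions
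\begin{equation}
-m_0,\qquad -m_0-m_i\ \ (i=1,2,3),\qquad \nu-m_0,\qquad p_\varphi-m_0,\quad q_\varphi-m_0\ \ (|\varphi|<\hp).\tag{0.1}
\end{equation}
Our second result (Theorems V.3 and VI.1) is that \emph{$S^3/G$ carries the coarsest topology for which these functions are lower semicontinuous}. In particular, an orbit $O'$ lies in the closure of $O$ if and only if $f(O')\le f(O)$ for all $f\in\I$. So the orbit space depends only on $(r,s)$. For instance, the exceptional domain of dimension $16$ has the same orbit space as $I_{2,4}$.

Several special cases and partial invariants were known. The rank one case goes back to Cartan [Ca32], and triples of Lagrangians are classified in [KS90]. For general domains, the hermitian triple product and the associated real cocycle were studied by Clerc and {\O}rsted [C\O03], by Burger, Iozzi and Wienhard [BI04], [BIW07], and by Clerc [Cl07]; see [Cl09] for a survey. On transversal triples the triple product sees only the sum of our angles (Remark VI.3). Pozzetti [Po15] studied the triples for $\mathrm{SU}(m,n)$ which lie in the boundary of a subdomain of tube type. Matsuki [Ma13] classified triples of maximal isotropic subspaces for the split odd orthogonal groups; there are finitely many orbits, and an integer analogous to $\nu$ appears.

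For the domains $I_{r,r+b}$, the transversal case amounts to the $*$-congruence of matrices with positive semidefinite real part. The canonical form of such matrices, including the $2\times2$ block behind $J$, is known from the theory of hermitian pencils ([FJ03], [LR05]), and Lemma II.2 is its Jordan algebra version. We are not aware of an earlier classification of all triples for the non-tube domains of higher rank, nor of an earlier description of the orbit closures. The use of faces to split off degenerate summands is taken from [CN06, Section III]. The projection onto a face is an instance of the projections in buildings [Ti74].

The paper is organized as follows. Section I collects what we need on faces and Siegel coordinates. In Section II we classify transversal triples by pairs of elements of a euclidean Jordan algebra, and Section III extends this to all triples. In Section IV we prove that the functions (0.1) are semicontinuous. Section V constructs all degenerations which they allow, and Section VI deduces the topology of the orbit space. No proof distinguishes between classical and exceptional domains.

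\section*{I. Faces, projections and Siegel coordinates}

The facts in I.1--I.3 can be found in [Lo77] and in [CN06, Sections I, II]. For euclidean Jordan algebras we refer to [FK94].

\head{I.1. Jordan triples.} Let $V$ be a simple positive hermitian Jordan triple of rank $r$. We write $x\sq y=\{x,y,\cdot\}$. For a tripotent $c=\{c,c,c\}$, the Peirce space $V_j(c)$ is the $j$-eigenspace of $2c\sq c$. We use the scalar product with $(x\sq y)^*=y\sq x$ for which primitive tripotents have length $1$.

The stabilizer $K$ of $0$ in $G$ is $\Aut(V)_0$, and its Lie algebra is spanned by the operators $i\,x\sq x$. It is transitive on ordered Jordan frames, hence on $S$, the set of maximal tripotents. A biholomorphic map of $\D$ onto the unit ball of another such triple is an element of $G$ followed by an isomorphism of Jordan triples.

If $c$ is a tripotent, then $V_0(c)$ is simple (or zero) of rank $r-\rk c$. We write $\D_c$ for its unit ball and $S_c$ for its Shilov boundary. If $c$ is primitive, then $V_2(c)=\C c$.

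Let $U,U'$ be subtriples with $U\sq U'=0$, for example $V_0(c)$ and $V_2(c)$. Integrating the vector fields $v-\{z,v,z\}$, $v\in U$, one sees that each $g\in\Aut(\D\cap U)_0$ extends to an element of $G$ acting by $y+y'\mapsto gy+y'$ for $y\in U$, $y'\in U'$. We use such extensions freely.

\head{I.2. Faces.} The faces of $\oD$ are the sets $F_c=c+\oD_c$, where $c$ is a tripotent. We put $\rk F_c=\rk c$. We have $S\cap F_c=c+S_c$, and $F_c\cap F_{c'}=F_{c+c'}$ for orthogonal $c,c'$. Automorphisms of $\D$ permute the faces and preserve their ranks.

The face generated by $x_1,\dots,x_n\in\oD$ is generated by their barycenter. Hence
\[\rho(x_1,\dots,x_n):=\rk\Face(x_1,\dots,x_n)\]
is the multiplicity of $1$ in the spectral decomposition of the barycenter. It follows that $\rho$ is upper semicontinuous and that
\begin{equation}
\rho(a_1+y_1,\dots,a_n+y_n)=\rho(a_1,\dots,a_n)+\rho(y_1,\dots,y_n)\quad\text{for }a_i\in V_2(c),\ y_i\in V_0(c).\tag{1.1}
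\end{equation}
Points $x,y\in\oD$ are \emph{transversal}, written $x\top y$, if the Bergman operator $B(x,y)$ is invertible. By [CN06, Theorem II.12] this is equivalent to $\rho(x,y)=0$. We call $x$ transversal to $F_c$ if $x\top c$, that is, if $x$ and $F_c$ lie in no proper face.

\head{I.3. Siegel coordinates.} Fix $e\in S$ and write $V=V_2\oplus V_1$ for its Peirce decomposition. With the product $\{a,e,b\}$ and the conjugation $z^*=\{e,z,e\}$, the space $V_2$ is the complexification of a simple euclidean Jordan algebra $E$ of rank $r$ with unit $e$. Let $\Omega$ be its open cone and $G(\Omega)$ the linear group of $\Omega$. For $z\in V_2$ and $v,w\in V_1$ put
\[z\cdot v=2\{z,e,v\},\qquad H(v,w)=2\{v,w,e\}.\]
The map $H$ is hermitian, and $H(v,v)\in\overline\Omega\setminus\{0\}$ for $v\ne0$.

An element $a+b\in\oD$, with $a\in V_2$ and $b\in V_1$, is transversal to $e$ if and only if $e-a$ is invertible. The Cayley transform
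\[C(a+b)=\big((e+a)(e-a)^{-1},\ (e-a)^{-1}\cdot b\big)\]
maps the set of these elements homeomorphically onto $\{(z,v):\re z\ge H(v,v)\}$. The points of $S$ correspond to equality, and $C(-e)=0$.

In these coordinates the stabilizer of $e$ in $G$ is $N\rtimes L$. The group $N$ consists of the maps
\[(z,v)\mapsto(z+2H(v,b)+H(b,b)+ia,\ v+b),\qquad a\in E,\ b\in V_1,\]
and is simply transitive on the points of $S$ transversal to $e$. The group $L$ acts linearly, preserves $\Omega$ and $V_1$, and satisfies $gH(v,w)=H(gv,gw)$. It contains $\exp(a\sq e)$ for all $a\in E$, so its image in $G(\Omega)$ contains $G(\Omega)_0$. The elements of $K$ which fix $e$ commute with $C$.

Let $c\in E$ be an idempotent. We write $P_c$ for the Peirce projection of $V$ onto $V_0(c)$, and $C_0$ for the Cayley transform of $V_0(c)$ with respect to $e-c$. Then
\begin{equation}
C(a+y)=(c+a)(c-a)^{-1}+C_0(y)\qquad\text{for }a\in V_2(c),\ y\in V_0(c),\tag{1.2}
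\end{equation}
where the inverse is taken in $V_2(c)$. The elements $\gamma_t=\exp(-2t\,c\sq c)$ of $L$ tend to $P_c$ as $t\to\infty$. Therefore $P_cH(v,w)=H(P_cv,P_cw)$.

\begin{stmt}{Lemma I.4.} Let $x\in S$ and let $F$ be a face.

{\rm(a)} If $x$ is transversal to $F$, then $(x,F)$ is conjugate to $(e,F_{-c})$ for an idempotent $c\in E$. In general, $(x,F)$ is conjugate to $(c'+c''+y,\,F_{c'-c''})$, with orthogonal tripotents $c',c''$ and $y\in S_{c'+c''}$.

{\rm(b)} The function $\rho(x,\cdot)$ attains its maximum on $S\cap F$ at a unique point $\pr_Fx$. On the set of all $x$ transversal to $F$, this maximum is $r-\rk F$ and the map $\pr_F$ is continuous.
\end{stmt}
\begin{pf}
(a) Let $x=e$ be transversal to $F=F_f$. The group $N$ moves $C(f)$ to a point $(h,0)$ with $h\in\overline\Omega$, and $L$ moves $h$ to an idempotent $e-c=C(-c)$. This gives the first claim. In general, let $F_{c'}$ be the face generated by $x$ and $F$, and apply the first claim in $V_0(c')$.

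(b) In the position obtained in (a), formula (1.1) gives
\[\rho(c'+c''+y,\ c'-c''+y')=\rk c'+\rho(y,y').\]
Since the points of $S_{c'+c''}$ are extreme, this is maximal exactly for $y'=y$. In the transversal case the graph of $\pr_F$ is defined by the closed condition $\rho\ge r-\rk F$, and $S\cap F$ is compact. So $\pr_F$ is continuous.
\end{pf}

The construction of $\pr_Fx$ is equivariant under all automorphisms. If $a+y\in S$ with $a\in V_2(c)$ and $y\in S_c$, and if $c'$ is a tripotent of $V_0(c)$, then (1.1) shows that
\begin{equation}
\pr_{F_c}(a+y)=c+y,\qquad \pr_{F_{c+c'}}(a+y)=c+\pr_{F_{c'}}y,\tag{1.3}
\end{equation}
where the last projection is taken in $V_0(c)$.

\begin{stmt}{Lemma I.5.} Let $c\in E$ be an idempotent and let $x\in S$ be transversal to $e$. Put $y=C_0^{-1}P_cC(x)\in S_c$. Then $\gamma_tx\to-c+y$ as $t\to\infty$, and $\pr_{F_c}x=c+y$.
\end{stmt}
\begin{pf}
The limit follows from (1.2). The same formula shows that $\gamma_t$ maps $\lambda c+y'$, with $-1<\lambda<1$ and $y'\in\D_c$, to $\lambda'c+y'$, where $\lambda'\to1$ as $\lambda\to1$. So $\gamma_t$ fixes $F_c$ pointwise.

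Write $\pr_{F_c}x=c+y'$. Since $e\in F_c$, the point $x$ is transversal to $F_c$. Hence $\rho(\gamma_tx,c+y')=r-\rk c$ for all $t$. In the limit we get $\rho(y,y')=\rho(-c+y,c+y')\ge r-\rk c$, so $y'=y$.
\end{pf}

\head{I.6. Inertia.} Let $\pos(a)$ be the number of positive eigenvalues of $a\in E$. This function is lower semicontinuous and invariant under $G(\Omega)$. For a primitive idempotent $c$ we have Cauchy's inequalities
\begin{equation}
\pos(a)-1\le\pos(P_ca)\le\pos(a).\tag{1.4}
\end{equation}
The second one holds because $\gamma_ta\to P_ca$. The first follows by applying the second to $\eta e-a$ for small $\eta>0$.

\section*{II. Classification of transversal triples}

We call $x=(x_1,x_2,x_3)\in S^3$ \emph{transversal} if its points are pairwise transversal, and \emph{semitransversal} if $x_1\top x_2$ and $x_1\top x_3$. Let $x$ be semitransversal with $x_1=e$, and write $C(x_i)=(z_i,v_i)$ for $i=2,3$. The \emph{pair} $(h,u)\in\overline\Omega\times E$ of $x$ is defined by
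\begin{equation}
h-iu=z_3+z_2^*-2H(v_3,v_2).\tag{2.1}
\end{equation}
It is invariant under $N$ and equivariant under $L$. Using $N$ we can arrange that
\begin{equation}
x=\big(e,\,-e,\,C^{-1}(h-iu,v)\big),\qquad H(v,v)=h.\tag{2.2}
\end{equation}

\head{Definition II.1.} A \emph{type} is a finite formal sum of the symbols $\eps_0,\dots,\eps_3$ and $[\theta]$, $|\theta|\le\hp$, of rank $1$, and $J$, of rank $2$. Its angles and the numbers $m_i,p_\varphi,q_\varphi$ are defined as in the introduction. Let $\ell$ be the multiplicity of $J$. Let $n$ be the number of angles, $n_\pm$ the number of angles equal to $\pm\hp$, and $\nu_0=n-n_+-n_-$ the number of \emph{interior} angles. Thus $\nu=\nu_0+\ell$ and
\begin{equation}
\min_\varphi p_\varphi=n_+,\qquad \max_\varphi p_\varphi=\nu_0+n_+,\qquad \max_\varphi q_\varphi=\nu_0+n_-.\tag{2.3}
\end{equation}
Here and below $|\varphi|<\hp$. A type is \emph{transversal} if all $m_i$ vanish. A transversal type is given by its angles and by $\nu$, subject only to
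\begin{equation}
\nu_0\le\nu\le\min(\max p_\varphi,\ \max q_\varphi).\tag{2.4}
\end{equation}

Let $(c_1,\dots,c_r)$ be a Jordan frame of $E$. We write $V_{jk}$, $0\le j,k\le r$, for the joint Peirce spaces, so that $V_1=\bigoplus_jV_{j0}$. A pair $(h,u)$ is in \emph{block form} if it is a sum of the following blocks, supported on disjoint sets of indices which exhaust $\{1,\dots,r\}$:
\[\eps_1:\ (0,0);\qquad [\theta]:\ (\cos\theta\,c_j,\ \sin\theta\,c_j);\qquad J:\ (c_j,w)\ \text{ with }w\in E\cap V_{jk},\ w^2=c_j+c_k.\]
The sum of the corresponding symbols is the type of the pair. Checking each block, we find
\begin{equation}
\nu=\pos(h),\qquad p_\varphi=\pos(u\cos\varphi-h\sin\varphi),\qquad q_\varphi=\pos(h\sin\varphi-u\cos\varphi).\tag{2.5}
\end{equation}
Hence the type depends only on the $G(\Omega)$-orbit of the pair.

\begin{stmt}{Lemma II.2.} Every pair $(h,u)\in\overline\Omega\times E$ is conjugate under $G(\Omega)_0$ to a pair in block form.
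\end{stmt}
\begin{pf}
Write $E_j(c)=E\cap V_j(c)$. The identity component of the linear group of the cone of $E_0(c)$ extends to $E$, acting trivially on $E_2(c)$. By induction it therefore suffices to split off one block. We may assume that $h$ is an idempotent. If $h=e$, we diagonalize $u$ and rescale the $c_j$.

Otherwise let $c\le e-h$ be a primitive idempotent and write $u=\alpha c+w+u_0$, with $w\in E_1(c)$ and $u_0\in E_0(c)$. For $a\in E_1(c)$, the Frobenius transformation $\exp(2a\sq c)\in G(\Omega)_0$ fixes $h$ and maps $u$ to
\[\alpha c+(w+\alpha a)+\big(u_0+P_c(\alpha a^2+2aw)\big)\]
([FK94, Section VI.3]). If $c$ can be chosen with $\alpha\ne0$, we take $a=-w/\alpha$ and split off a block $[\pm\hp]$ after rescaling.

In the remaining case $u$ has no component in $E_0(h)$, so $\alpha=0$ and $w\in E_2(c+h)$. If $w=0$, we split off a zero block. If not, we rescale by $\exp(t\,c\sq c)$ so that $\langle w,w\rangle=2$. The element $c'=P_c(w^2)=\{w,c,w\}$ is positive, of rank one and of trace one. It is thus a primitive idempotent, with $c'\le h$, $w^2=c+c'$ and $w\in E_1(c')$.

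Multiplication by $w$ maps $E_1(c)\cap E_0(c')$ onto $E_1(c')\cap E_0(c)$ ([FK94, Section IV.2]). So $P_c(2aw)$ takes every value in $\R c'+(E_1(c')\cap E_0(c))$, and a suitable $a$ gives $u_0\in E_0(c+c')$. This splits off the block $(c',w)$.
\end{pf}

\begin{stmt}{Lemma II.3.} Let $v\in V_1$ satisfy $H(v,v)=\sum_{j\in A}\lambda_j^2c_j$ with all $\lambda_j>0$. Then $v=\sum_{j\in A}\lambda_jd_j$, where the $d_j\in V_{j0}$ are mutually orthogonal primitive tripotents with $H(d_j,d_k)=\delta_{jk}c_j$.
\end{stmt}
\begin{pf}
For $x,y,z\in V_1$ we have $\{x,e,z\}\in V_0(e)=0$. Applying $e\sq y$ to this relation and using the Jordan triple identity, we get
\[2\{x,y,z\}=H(x,y)\cdot z+H(z,y)\cdot x.\]
Write $v=\sum v_j$ with $v_j=c_j\cdot v\in V_{j0}$. Since $H(v_j,v_k)\in V_{jk}$, we have $v_j=0$ for $j\notin A$. For $j\ne k$ in $A$, the elements $d_j=v_j/\lambda_j$ satisfy $H(d_j,d_j)=c_j$ and $H(d_j,d_k)=-H(d_k,d_j)$.

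The displayed identity shows that $d_j$ is a tripotent. It is primitive because it is orthogonal to the $r-1$ tripotents $c_i$, $i\ne j$. The Peirce rules give $0=\{d_j,d_k,d_j\}=H(d_j,d_k)\cdot d_j$. Hence
\[2\{d_j,d_j,d_k\}=c_j\cdot d_k+H(d_k,d_j)\cdot d_j=0.\]
So $d_j$ and $d_k$ are orthogonal, and $H(d_j,d_k)=0$.
\end{pf}

The lemma shows that $s=\rk V_1$ is the largest rank of an element $H(v,v)$. Since $L$ is transitive on the elements of $\overline\Omega$ of given rank, each $h\in\overline\Omega$ of rank at most $s$ is of this form. Moreover, $H(v,v)\in V_0(c)$ implies $v\in V_0(c)$, for any idempotent $c\in E$. So the invariant $s$ of $V_0(c)$ equals $\min(s,r-\rk c)$. We call a type \emph{admissible} if it has rank $r$ and $\nu\le s$.

We must still show that the choice of $v$ in (2.2) does not affect the orbit. The next lemma is the tool for this.

\begin{stmt}{Lemma II.4.} Let $W\subseteq V$ be a subtriple of rank one, and let $f,f'\in W$ be primitive tripotents of $V$. Let $f_1,\dots,f_m$ be primitive tripotents such that each $f_i\sq f_i$ is scalar on $W$, and put $f_{m+1}=f'$. Suppose that $2\{f_i,f_i,f_j\}=a_{ij}f_j$ for all $i,j$, with an invertible matrix $(a_{ij})$. Then some element of $K$ fixes $f_1,\dots,f_m$ and maps $f$ to $f'$.
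\end{stmt}
\begin{pf}
The operators $i\,x\sq x$, $x\in W$, generate a subgroup of $K$ which is transitive on the nonzero tripotents of $W$. For $j\le m$ they commute with $f_j\sq f_j$, so they preserve $V_2(f_j)=\C f_j$. Hence we can map $f$ to $f'$ while multiplying $f_1,\dots,f_m$ by scalars of modulus one. Since $(a_{ij})$ is invertible, the group generated by the $i\,f_j\sq f_j$ multiplies $f_1,\dots,f_{m+1}$ by arbitrary such scalars. This corrects the error.
\end{pf}

Suppose that $f,f'$ are primitive and $f'\in V_1(f)$. Then $f'\sq f'$ commutes with $f\sq f$, so it preserves $\C f$. The identity $\langle\{f',f',f\},f\rangle=\langle\{f,f,f'\},f'\rangle$ then gives $f\in V_1(f')$. We call such tripotents \emph{collinear}. In our applications any two of the $f_i$ are orthogonal or collinear, and the collinearity graph is a disjoint union of paths. The matrix $(a_{ij})$ is then positive definite.

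\begin{stmt}{Theorem II.5.} The type of the pair defines a bijection from the set of $G$-orbits of semitransversal triples onto the set of admissible types with $m_0=m_2=m_3=0$. It is preserved by all biholomorphic maps. A semitransversal triple is transversal if and only if its type is.
\end{stmt}
\begin{pf}
By (2.5), the type is invariant under $N\rtimes L$ and under isomorphisms of Jordan triples. So it is well defined on orbits and preserved by biholomorphic maps. By (2.2) and the remarks after Lemma II.3, exactly the stated types occur. The triple (2.2) is transversal if and only if $h-iu$ is invertible, which means that there is no zero block.

Now take two triples of the same type. By Lemma II.2 we may assume that both are of the form (2.2), with pairs in block form. Using $K$, we may assume that the two frames coincide and that the blocks occupy the same indices. By Lemma II.3 the triples are then described by tripotents $d_j,w$ and $d'_j,w'$, with one $w$ and one $w'$ for each block $J$. It suffices to match these by an element of $K$ fixing all $c_j$.

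We first match the $d_j$, one at a time. Apply Lemma II.4 to the family consisting of all $c_i$ and the $d_i$ already matched. Take for $W$ the intersection of $V_{j0}$ with the spaces $V_0(d_i)$ of the latter. This subtriple has rank one, because it is orthogonal to the $c_i$ with $i\neq j$. The only collinear pairs are the pairs $(c_i,d_i)$.

Next consider a block $J$ with indices $j,k$, and put $D=2d_j\sq d_j-c_j\sq c_j$. Since $De=0$, the group $\exp(i\R D)$ commutes with the antilinear map $*$. So $D$ anticommutes with $*$. The space $V_{jk}$ is the sum of the two eigenspaces
\[V_{jk}\cap V_1(d_j)\quad\text{and}\quad W=V_{jk}\cap V_0(d_j),\]
on which $D$ equals $\frac12$ and $-\frac12$. Thus $*$ interchanges them, and $w=b+b^*$ with $b\in W$.

The subtriple $W$ is orthogonal to the $r-1$ orthogonal tripotents $d_j$ and $c_i$, $i\ne j,k$. So it has rank one and its nonzero tripotents are primitive in $V$. From $\langle w,w\rangle=2$ we get $\langle b,b\rangle=1$, so $b$ is such a tripotent. The same holds for $b'$, where $w'=b'+b'^*$. Now $d_j,c_j,b',c_k$ form a path which is orthogonal to all other blocks. By Lemma II.4 we can map $b$ to $b'$, and hence $w$ to $w'$, while fixing all $c_i$, all $d_i$ and the $b$'s already matched.
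\end{pf}

\section*{III. The classification of all triples}

\head{Definition III.1.} A triple $x\in S^3$ is \emph{split} if
\begin{equation}
x=\sum_{j=1}^m\eps_{i(j)}c_j+y,\tag{3.1}
\end{equation}
where $c_1,\dots,c_m$ are orthogonal primitive tripotents with sum $c$, and $y\in S_c^3$ is transversal in $V_0(c)$. Here $\eta c_j$ means $(\eta_1c_j,\eta_2c_j,\eta_3c_j)$ for $\eta\in\T^3$. The \emph{type} of $x$ is the sum of the $\eps_{i(j)}$ and of the type of $y$.

\begin{stmt}{Lemma III.2.} Every triple is conjugate to a split triple.
\end{stmt}
\begin{pf}
A transversal triple is split. The notion is symmetric in the three points, so suppose that $F=\Face(x_2,x_3)$ is proper. Applying Lemma I.4(a) to $(x_1,F)$, we move $x$ to
\[(c',c',c')+(c'',-c'',-c'')+y,\qquad y\in S^3_{c'+c''},\quad c'+c''\ne0.\]
Decompose $c'$ and $-c''$ into primitive tripotents, and apply induction on the rank to $y$.
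\end{pf}

\begin{stmt}{Theorem III.3.} Let $\D$ be any irreducible bounded symmetric domain. Two split triples are conjugate under $G$ if and only if they have the same type. The resulting map $\tau$ is a bijection from $S^3/G$ onto the set of types of rank $r$ with $\nu\le s$. The orbits of $\Aut(\D)$ are the same as those of $G$.
\end{stmt}
\begin{pf}
Let $x$ be as in (3.1), and let $a_i$ be the sum of the $c_j$ with $i(j)=i$. Computing barycenters, we find
\[\Face(x_1,x_2,x_3)=F_{a_0},\qquad \Face(x_j,x_k)=F_{a_0+a_i}\quad\text{for }\{i,j,k\}=\{1,2,3\}.\]
Hence
\begin{equation}
m_0=\rho(x_1,x_2,x_3),\qquad m_0+m_i=\rho(x_j,x_k).\tag{3.2}
\end{equation}
The intersection of the three faces $\Face(x_j,x_k)$ is $F_c$, and $\pr_{F_c}x_i=c+y_i$ by (1.3).

An automorphism of $\D$ which maps $x$ to another split triple $\tilde x$ therefore preserves the $m_i$. It also induces a biholomorphic map $\D_c\to\D_{\tilde c}$ which takes $y$ to $\tilde y$. By Theorem II.5, $x$ and $\tilde x$ have the same type.

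Conversely, suppose that the types agree. We match the $c_j$ by an element of $K$, and then match $y$ with $\tilde y$ by Theorem II.5 in $V_0(c)$. Finally, the invariant $s$ of $V_0(c)$ is $\min(s,r-m)$. So Theorem II.5 also shows that exactly the admissible types occur.
\end{pf}

Formulas (3.1) and (2.2) give an explicit representative of each orbit. A direct computation with $C$ shows that the triples $[\theta]$ and $J$ of the introduction have these types.

By (1.2), the type of a semitransversal triple is the type of its pair, with zero blocks read as $\eps_1$. The M\"obius group of the disc moves any $\eta\in\T^3$ to some $\eps_i$ or to $(1,-1,\mp i)=[\pm\hp]$. So (1.2) also gives
\begin{equation}
\tau(\eta c+y)=\tau(\eta)+\tau(y)\qquad\text{for $c$ primitive, }\eta\in\T^3,\ y\in S_c^3.\tag{3.3}
\end{equation}

\begin{stmt}{Lemma III.4.} A transposition of two points of a triple permutes $\eps_1,\eps_2,\eps_3$ accordingly, fixes $\eps_0$ and $J$, and replaces $[\theta]$ by $[-\theta]$. In particular, cyclic permutations preserve the transversal part of the type.
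\end{stmt}
\begin{pf}
It suffices to treat a transversal triple (2.2) in block form. By (2.1), exchanging $x_2$ and $x_3$ replaces $u$ by $-u$. Exchanging $x_1$ and $x_2$ and then applying $-\mathrm{id}\in K$ gives $(e,-e,-x_3)$. This replaces $h-iu$ by its inverse. The inverses of the blocks $e^{-i\theta}c_j$ and $c_j-iw$ are $e^{i\theta}c_j$ and $c_k+iw$.
\end{pf}

Choose orthogonal tripotents $d_j\in V_{j0}$, $j\le s$, as in Lemma II.3, and put $d_j=0$ for $j>s$. The spaces $U_j=\C c_j+\C d_j$ are mutually orthogonal subtriples of rank one. Thus
\[T=S\cap\bigoplus_jU_j\cong(\mathbb S^3)^s\times\T^{r-s}\]
is the Shilov boundary of a product of balls and discs.

\begin{stmt}{Corollary III.5.} An orbit meets $T^3$ if and only if its type contains no $J$.
\end{stmt}
\begin{pf}
If $\ell=0$, then (3.1) and (2.2) give a representative in $T^3$. Conversely, let $x\in T^3$. Using the groups $\Aut(\D\cap U_j)_0$, we may assume that each component of $x$ is either some $\eps_ic_j$ or a transversal triple beginning with $(c_j,-c_j)$. Then $x$ is split, and the pair of its transversal part is diagonal.
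\end{pf}

\head{Example III.6.} If $\D$ is of tube type, then $s=0$. The admissible types are the sums of $r$ of the six symbols $\eps_0,\dots,\eps_3,[\hp],[-\hp]$. We recover Theorems III.1 and V.4 of [CN06], the Maslov index being $n_+-n_-$.

\section*{IV. Semicontinuity of the invariants}

We now regard the members of the family $\I$ in (0.1) as functions on $S^3$.

\begin{stmt}{Theorem IV.1.} Every function in $\I$ is lower semicontinuous.
\end{stmt}
\begin{pf}
For $-m_0$ and $-m_0-m_i$ this follows from (3.2). Let $f$ be one of $\nu,p_\varphi,q_\varphi$. On semitransversal triples we have $m_0=0$, and by (2.5) $f$ is $\pos$ of a fixed linear combination of $h$ and $u$. We argue by induction on $r$, the case $r=0$ being trivial. Let $x^n\to x$. Passing to a subsequence, we may assume that $(f-m_0)(x^n)$ is constant. We have to show that this constant is at least $(f-m_0)(x)$.

\emph{Reduction to transversal $x^n$.} Suppose that infinitely many $x^n$ lie in faces of rank one. Since $K$ is compact and transitive on these faces, we may assume that $x^n=\eps_0c+y^n$ and $x=\eps_0c+y$ for a fixed primitive $c$. The claim then follows by induction from (3.3).

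So let $m_0(x^n)=0$. Each of $\eps_1,\eps_2,\eps_3$ is a limit in $\T^3$ of triples of type $[\hp]$, and also of triples of type $[-\hp]$. At least one of these two types contributes $0$ to $f$. By (3.3), we can make $x^n$ transversal by an arbitrarily small perturbation which does not change $f(x^n)$. From now on all $x^n$ are transversal. Applying elements of $K$ which tend to the identity, we can also keep any one of the three points fixed.

\emph{Case 1: $x$ is transversal.} Take $x_1^n=x_1=e$. The pairs $(h^n,u^n)$ converge to the pair of $x$, and $\pos$ is lower semicontinuous.

\emph{Case 2: $m_i(x)>0$ for some $i\ge1$.} By Lemma III.4 we may take $i=1$. We may then assume that $x=(c,-c,-c)+y$ and $x_1^n=x_1=e$, where $c\in E$ is a primitive idempotent. Define $y^n\in S_c^3$ by $\pr_{F_c}x^n_j=c+y_j^n$.

The points $x_2$ and $x_3$ are transversal to $F_c$. So $y^n\to y$ by Lemma I.4(b) and (1.3). By Lemma I.5, the triple $y^n$ is semitransversal with pair $(P_ch^n,P_cu^n)$. Using (1.4) and the induction hypothesis, we get for large $n$
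\[f(x^n)\ge f(y^n)=(f-m_0)(y^n)\ge(f-m_0)(y)=(f-m_0)(x).\]

\emph{Case 3: $m_0(x)>0$.} Write $x=\eps_0c+y$ with $c$ primitive, and take $x_3^n=x_3=c+y_3$. For $j=1,2$, the determinant of $B(x_j^n,\lambda c+y_3)$ is a polynomial in $\bar\lambda$ which does not vanish at $1$. So there is a $\lambda\in\T\setminus\{1\}$ such that $\tilde x_3=\lambda c+y_3$ is transversal to all $x_1^n$ and $x_2^n$.

The transversal triples $\tilde x^n=(x_1^n,x_2^n,\tilde x_3)$ converge to a triple of type $\eps_3+\tau(y)$. By Case 2, for large $n$,
\[f(\tilde x^n)\ge(f-m_0)(y)=(f-m_0)(x)+1.\]
It remains to see that $f(x^n)\ge f(\tilde x^n)-1$. Both $x_3$ and $\tilde x_3$ lie in the face $F_{y_3}$, which has rank $r-1$ and is transversal to $x_1^n$. By Lemma I.4(a) we may move $x_1^n$ to $e$ and this face to $F_{c'-e}$, where $c'\in E$ is a primitive idempotent. By (1.2), the points $C(x_3)$ and $C(\tilde x_3)$ then lie in $V_0(e-c')$, which is annihilated by $P_{c'}$. By (2.1), the pairs of $x^n$ and $\tilde x^n$ have the same image under $P_{c'}$. Now (1.4) gives the required inequality.
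\end{pf}

\section*{V. Orbit closures}

For admissible types we write $\tau\dg\tau'$ if the orbit $O_{\tau'}$ lies in the closure of $O_\tau$. This relation is transitive.

A transversal type $\zeta$ of rank $n$ can be represented by a pair of real symmetric $n\times n$ matrices. We call $\zeta^\flat$ a \emph{compression} of $\zeta$ if it is the type of the restriction of these two quadratic forms to a hyperplane of $\R^n$. Every simple euclidean Jordan algebra of rank $n$ contains $\Sym_n(\R)$ as a subalgebra. So in each such algebra there are a pair $(h,u)$ of type $\zeta$ and a primitive idempotent $c$ such that $(P_ch,P_cu)$ has type $\zeta^\flat$.

\begin{stmt}{Lemma V.1.} Let $\zeta^\flat$ be a compression of a transversal type $\zeta$, let $\omega$ be a sum of symbols $\eps_i$, and let $\tau$ be a type. Whenever both sides are admissible, we have
\begin{align*}
&{\rm(D1)}\quad \omega+\zeta\dg\omega+\zeta^\flat+\eps_1, &&{\rm(D2)}\quad \omega+\zeta^\flat+\eps_2+\eps_3\dg\omega+\zeta+\eps_0,\\
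&{\rm(D3)}\quad \tau+\eps_i\dg\tau+\eps_0, &&{\rm(D4)}\quad \tau+J\dg\tau+[\hp]+[-\hp].
\end{align*}
If $\zeta^\flat$ is transversal, the indices $1,2,3$ in {\rm(D1)} and {\rm(D2)} may be permuted.
\end{stmt}
\begin{pf}
The last assertion follows from Lemma III.4. Relation (D3) is clear in the circle and extends by (3.3). For (D4), replace the tripotent $d_j$ of a block $J$ by $td_j$. The block becomes $(t^2c_j,w)$, which has type $J$ for $t\ne0$ and type $[\hp]+[-\hp]$ for $t=0$.

In (D1) and (D2) we may assume $\omega=0$, by (3.3). For (D1), take $x$ of type $\zeta$ with $x_1=e$, and take $c$ as above. By Lemma I.5, $\gamma_tx$ tends to $(c,-c,-c)+y$ with $y$ of type $\zeta^\flat$.

For (D2), let $c\in E$ be a primitive idempotent. Let $x=\eps_0c+y$, where $y$ has type $\zeta$ and $y_1=e-c$. Choose a primitive idempotent $c'\le e-c$ which gives the compression $\zeta^\flat$, and put $f=c+c'$. By (1.3) and Lemma I.5, the projection of $x$ to $F_f$ is $\eps_0f+y^\flat$, with $y^\flat$ of type $\zeta^\flat$.

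Take $0\ne w\in E\cap V_1(c)\cap V_1(c')$. The operator $w\sq c-c\sq w$ lies in the Lie algebra of $K$. It annihilates $f$ and $V_0(f)$, and maps $c$ to $w/2$. So its flow $k_t$ fixes $F_f$ pointwise, and $k_tc\ne c$ for small $t\ne0$.

For such $t$ consider $x^t=(e,k_tx_2,x_3)$. We have
\[\Face(e,x_3)=F_c,\qquad \Face(e,k_tx_2)=F_{k_tc}.\]
These are distinct faces of rank one. By (3.2), $x^t$ has $m_0=0$ and $m_2=m_3=1$. The split form (3.1) of $x^t$ now shows two things. The intersection of the two faces has rank two, and $\tau(x^t)$ is $\eps_2+\eps_3$ plus the type of the projection of $x^t$ to this intersection, computed inside that face.

The intersection contains $F_f$, so it equals $F_f$. Also $\pr_{F_f}k_tx_2=k_t\pr_{F_f}x_2=\pr_{F_f}x_2$. Hence $\tau(x^t)=\eps_2+\eps_3+\zeta^\flat$, while $x^t\to x$ as $t\to0$.
\end{pf}

The next lemma extends the classical converse of Cauchy's interlacing theorem ([FP57]) to our pencils. From now on we write $p$ for the step function $\varphi\mapsto p_\varphi$ and ignore its values at the finitely many jumps. Then $q=n-p$. Every nonincreasing step function with values in $\{0,\dots,n\}$ comes from a unique family of $n$ angles, and $\nu_0=\max p-\min p$. Primes on invariants refer to the primed types.

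\begin{stmt}{Lemma V.2.} Let $\zeta,\zeta'$ be transversal types of ranks $n$ and $n-1$ with
\[p-1\le p'\le p\qquad\text{and}\qquad \nu=\max(\nu',\nu_0).\]
Then $\zeta'$ is a compression of $\zeta$.
\end{stmt}
\begin{pf}
Use the variable $t=\tan\varphi$. Represent $\zeta$ by block diagonal matrices $(h,u)$, with blocks $(1,t_j)$ for the interior angles, blocks $(0,\pm1)$, and blocks $J$. For $\xi\in\R^n$ put $R(t)=\xi^T(u-th)^{-1}\xi$. The three kinds of blocks contribute
\[\frac{\xi_j^2}{t_j-t},\qquad \pm\xi_j^2,\qquad 2\xi_j\xi_k+t\xi_k^2.\]
If $R(t)\ne0$, the form $u-th$ is nondegenerate on $\xi^\perp$. Its positive index there is $p(t)-1$ if $R(t)>0$, and $p(t)$ if $R(t)<0$. The rank of $h$ on $\xi^\perp$ is $\nu-1$ if $\xi\perp\ker h$, and $\nu$ otherwise.

The function $\chi=p-p'$ takes values in $\{0,1\}$. Let $a_i$ be the points where it jumps down; they are among the $t_j$. Let $b_i$ be the points where it jumps up. Choose the sign in
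\[R_0(t)=\pm\frac{\prod(t-b_i)}{\prod(t-a_i)}\]
so that $R_0>0$ exactly where $\chi=1$. The $a_i$ and $b_i$ alternate, so
\[R_0(t)=\alpha t+\beta+\sum_i\frac{\kappa_i}{a_i-t}\qquad\text{with }\kappa_i>0.\]
It suffices to find $\xi$ with $R=R_0$ such that $h$ has rank $\nu'$ on $\xi^\perp$. We produce the polar terms with the coordinates of the interior angles. Unspecified coordinates are zero. Note that $\chi(+\infty)=n_+-n_+'$ and $\chi(-\infty)=1-(n_--n_-')$.

\emph{Case 1: $\chi(-\infty)=0$, $\chi(+\infty)=1$.} Here $\alpha>0$ and $\nu_0'=\nu_0+1$. So $\nu=\nu'>\nu_0$, and $\zeta$ has a block $J$. We use it to produce $\alpha t+\beta$. Then $\xi\not\perp\ker h$.

\emph{Case 2: $\chi(-\infty)=\chi(+\infty)$.} Here $\alpha=0$, $\beta\ne0$ and $\nu_0'=\nu_0$. So $\nu'=\nu$ and $\ell'=\ell$. If $\beta>0$, then $\ell\le n_+'<n_+$, so $\zeta$ has a block $(0,1)$. If $\beta<0$, it likewise has a block $(0,-1)$. We use this block to produce $\beta$, and again $\xi\not\perp\ker h$.

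\emph{Case 3: $\chi(-\infty)=1$, $\chi(+\infty)=0$.} Here $\alpha=\beta=0$, $\nu_0'=\nu_0-1$ and $n'_\pm=n_\pm$. If $\nu'<\nu$, then $\nu=\nu_0$ and $\nu'=\nu-1$, and no further coordinate is needed. If $\nu'=\nu$, then $\ell=\ell'-1<n_\pm$. So $\zeta$ has both a block $(0,1)$ and a block $(0,-1)$. We give $\xi$ the coordinate $1$ in each. This leaves $R$ unchanged and makes $\xi\not\perp\ker h$.
\end{pf}

\begin{stmt}{Theorem V.3.} For admissible types, $\tau\dg\tau'$ if and only if $f(\tau')\le f(\tau)$ for all $f\in\I$.
\end{stmt}
\begin{pf}
The inequalities are necessary by Theorem IV.1. For the converse put
\[k=m_0'-m_0,\qquad \delta_i=(m_0'+m_i')-(m_0+m_i),\qquad \delta=\delta_1+\delta_2+\delta_3.\]
Then $n'=n+2k-\delta$. Since $q=n-p$, the inequalities read
\begin{equation}
k\ge0,\qquad \delta_i\ge0,\qquad \nu'\le\nu+k,\qquad p+k-\delta\le p'\le p+k.\tag{5.1}
\end{equation}
We use induction on $k+\delta$. If $k=\delta=0$, the two types have the same $m_i$ and the same angles, and $\nu'\le\nu$. So (D4) applies. Otherwise we construct an admissible type $\tau''\dg\tau'$ such that $(\tau,\tau'')$ satisfies (5.1) with a smaller value of $k+\delta$. We write $\zeta'$ for the transversal part of $\tau'$.

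\emph{Case 1: $\delta_i>0$ and $m_i'>0$ for some $i\geq1$.} Define a transversal type $\zeta''$ of rank $n'+1$ by
\[p''=\min(p'+1,\ p+k),\qquad \nu''=\max(\nu',\nu_0'').\]
We have $p'\le p''\le p'+1$. Thus $p''\ge p'$ and $q''\ge q'$, and (2.4) holds for $\zeta''$. The oscillation of a minimum is at most the larger of the two oscillations, so $\nu_0''\le\max(\nu_0',\nu_0)$. Hence $\nu''\le\max(\nu',\nu)\le\min(s,\nu+k)$.

Let $\tau''$ arise from $\tau'$ by replacing $\zeta'+\eps_i$ with $\zeta''$. Then $\tau''\dg\tau'$ by Lemma V.2 and (D1). Moreover (5.1) holds with $\delta_i$ lowered by one.

From now on we assume that Case 1 does not apply. This forces $k\ge1$, because $k=0$ and $\delta_i>0$ would give $m_i'>0$. It also forces $\delta_i\le k$ for each $i$.

\emph{Case 2: $n'=0$.} Then $\delta\ge2k$, so at least two of the $\delta_j$ are positive. Let $i$ be the remaining index. Replace one $\eps_0$ in $\tau'$ by $\eps_i$, and use (D3). This lowers $k$ and the two positive $\delta_j$ by one. The other conditions hold because $\tau''$ has no angles.

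\emph{Case 3: $\ell'\ge1$, or else $n_+',n_-'\ge1$ and $\nu'<\nu+k$.} Write $\zeta'=\zeta''+J$ if $\ell'\ge1$, and $\zeta'=\zeta''+[\hp]+[-\hp]$ otherwise. In the last summand the two forms vanish on a common line. So $\zeta''+\eps_1$ is a compression of $\zeta'$.

Replace $\zeta'+\eps_0$ by $\zeta''+\eps_1+\eps_2+\eps_3$. Then $\tau''\dg\tau'$ by (D2). This lowers $k$ and $p'$ by one and keeps the $\delta_i$. In both subcases $\nu''\le\nu+k-1$, so (5.1) holds.

\emph{Case 4: $n'\ge1$, $\ell'=0$, and either $n_+'n_-'=0$ or $\nu'=\nu+k$.} Here $\delta\ge1$. Indeed, $\delta=0$ would give $p'=p+k$, hence $n'_\pm\ge k\geq 1$ and $\nu'=\nu_0'=\nu_0<\nu+k$. Consider the nonincreasing functions
\[b_-=\max(p'-1,\ 0,\ p+k-\delta),\qquad b_+=\min(p',\ n'-1,\ p+k-1).\]
We have $b_-\le b_+$. This follows from (5.1), from $k,\delta,n'\ge1$, and from $p+k-\delta\le n'-k$.

We claim that
\begin{equation}
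\max b_--\min b_+\le\max(\nu_0'-1,\ \nu_0).\tag{5.2}
\end{equation}
To see this, compare each term of $b_-$ with each term of $b_+$. The differences involving $0$ or $n'-1$ are at most $0$. The terms $p'-1$ and $p'$ give $\nu_0'-1$. The other three differences are at most $\nu_0$, by (5.1) and $\delta\ge1$.

Define $\zeta''$ of rank $n'-1$ by $p''=\max(b_-,\min b_+)$ and $\ell''=0$. Then $b_-\le p''\le b_+$. By (5.2),
\[\nu''=\nu_0''\le\max(\nu_0'-1,\nu_0)\le\nu+k-1.\]
We also have $\nu''\le\nu_0'=\nu'$. If $\nu'=\nu+k$, this follows from the last display. If $n_+'n_-'=0$, it follows from $p'-1\le p''\le p'$ and $0\le p''\le n'-1$. By Lemma V.2, $\zeta''$ is a compression of $\zeta'$.

Choose $i$ with $\delta_i\ge1$, and let $j,l$ be the other two indices. Replace $\zeta'+\eps_0$ by $\zeta''+\eps_j+\eps_l$. Then $\tau''\dg\tau'$ by (D2), and (5.1) holds with $k$ and $\delta_i$ lowered by one.

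The four cases cover all possibilities.
\end{pf}

\head{Example V.4.} Let $r=2$ and $s\ge1$. The closure of $O_J$ consists of $O_J$, the orbit of type $[\hp]+[-\hp]$, and all non-transversal orbits. In particular it contains infinitely many orbits. Even in tube type some degenerations are not visible in a polydisc. Examples are $\eps_2+\eps_3\dg\eps_0+[\pm\hp]$ and $\eps_1+\eps_2+\eps_3\dg\eps_0+[\hp]+[-\hp]$.

\section*{VI. The space of orbits}

For $s>0$ there are infinitely many orbits, and the closure relation alone does not determine the topology of $S^3/G$.

\begin{stmt}{Theorem VI.1.} The quotient topology on $S^3/G$ is the coarsest topology for which all functions in $\I$ are lower semicontinuous. In particular, $S^3/G$ depends up to homeomorphism only on $(r,s)$.
\end{stmt}
\begin{pf}
Let $\I_0\subset\I$ be the countable subfamily in which $\varphi$ is rational. Suppose that $\tau_k$ and $\tau$ are admissible types such that, for each $f\in\I_0$, we have $f(\tau_k)\ge f(\tau)$ for large $k$. We show that a subsequence of the orbits $O_{\tau_k}$ converges to $O_\tau$. It follows that each neighbourhood of $O_\tau$ contains a finite intersection of the sets $\{f\ge f(\tau)\}$, $f\in\I_0$. Together with Theorem IV.1 this proves the assertion.

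Passing to a subsequence, we may write
\[\tau_k=\omega+\ell J+\sum_j[\theta_j^k],\qquad \theta_j^k\to\theta_j,\]
with $\ell$ and the sum $\omega$ of symbols $\eps_i$ independent of $k$. We may also assume that each $\theta_j^k$ is interior for all $k$ or for none. Then $\nu(\tau_k)=\nu$ is constant. Let $\sigma$ be the type with the same $\omega$, with the limit angles, and with
\[\nu(\sigma)=\min\big(\nu,\ \max p(\sigma),\ \max q(\sigma)\big).\]
It is admissible by (2.4).

If $\varphi$ is not an angle of $\sigma$, then $p_\varphi(\tau_k)=p_\varphi(\sigma)$ and $q_\varphi(\tau_k)=q_\varphi(\sigma)$ for large $k$. By one-sided continuity in $\varphi$, we get $f(\tau)\le f(\sigma)$ for all $f\in\I$ other than $\nu-m_0$. The inequality for $\nu-m_0$ then follows from the hypothesis and from (2.4) applied to $\tau$. Hence $\sigma\dg\tau$ by Theorem V.3. It remains to prove that $O_{\tau_k}\to O_\sigma$, and by (3.3) we may assume $\omega=0$.

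Let $A_\pm$ be the set of indices $j$ with $\theta_j=\pm\hp$. Let $a$ be the number of $j\in A_+\cup A_-$ for which $\theta_j^k$ is interior. By (2.3),
\[\ell(\sigma)-\ell=\min(a,\ |A_+|,\ |A_-|).\]
So we can choose $\ell(\sigma)-\ell$ disjoint pairs $(j,j')\in A_+\times A_-$, in each of which at least one of $\theta_j^k,\theta_{j'}^k$ is interior.

For such a pair put $\alpha=\cot\theta_j^k$ and $\beta=-\cot\theta_{j'}^k$. For large $k$ these numbers are nonnegative and not both zero, and they tend to $0$. Consider
\[h=\begin{pmatrix}1&0\\0&\alpha\beta\end{pmatrix},\qquad u=\begin{pmatrix}0&1\\1&\beta-\alpha\end{pmatrix},\qquad \det(u-th)=(\alpha t-1)(\beta t+1).\]
This pair has type $[\theta_j^k]+[\theta_{j'}^k]$, and it converges to a block $J$. Use it for the chosen pairs of indices, and use the usual blocks for all other summands.

We obtain pairs of type $\tau_k$ which converge to a pair of type $\sigma$. Their first components $\sum\lambda_j^kc_j$ are diagonal, with a fixed support of size $\nu\le s$. Choose fixed tripotents $d_j$ on this support, as in Lemma II.3. Then the vectors $v^k=\sum(\lambda_j^k)^{1/2}d_j$ converge, and so do the triples (2.2).
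\end{pf}

Let $S^3_\top$ be the open set of transversal triples. Let $Y$ be the set of sequences $\theta_1\le\dots\le\theta_r$ in $[-\hp,\hp]$ with at most $s$ interior terms. It is a union of $r-s+1$ simplices of dimension $s$.

\begin{stmt}{Corollary VI.2.} The angles define a continuous surjection $\Theta:S^3_\top\to Y$. Each fibre is a finite union of orbits. Exactly one of these is closed in $S^3_\top$, namely the one with $\ell=0$. The continuous $G$-invariant functions on $S^3_\top$ are precisely the continuous functions of $\Theta$.
\end{stmt}
\begin{pf}
Continuity follows from the semicontinuity of $p_\varphi$ and $q_\varphi$. By Theorem V.3, the closure of an orbit in $S^3_\top$ consists of the orbits with the same angles and no larger $\ell$. So a continuous invariant function is constant on the fibres of $\Theta$. Finally, $p_\varphi$, $q_\varphi$ and $\nu_0$ are lower semicontinuous on $Y$. By Theorem VI.1, the map $Y\to S^3_\top/G$ given by the type $\sum[\theta_j]$ is therefore a continuous section.
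\end{pf}

\head{Remark VI.3.} Let $\Delta(x,y)$ be the generic norm of $V$, so that $\Delta(a+b,e)=\det(e-a)$ for $a\in V_2$ and $b\in V_1$. For a transversal triple (2.2) in block form, the hermitian triple product $\Delta(x_1,x_2)\Delta(x_2,x_3)\Delta(x_3,x_1)$ is a positive multiple of
\[\overline{\det(h-iu)}=e^{i(\theta_1+\dots+\theta_r)}.\]
So its argument is the sum of the angles. As a real-valued function, this sum is injective on $Y$ if and only if $s\le1$. For $s\ge2$, and in particular for $E_{6(-14)}$, it does not even separate the closed orbits in $S^3_\top$.

\head{Remark VI.4.} No comparable list should be expected for four points. For $\D=I_{r,2r}$, the stabilizer of the transversal triple (2.2) with $h=v=1$ and $u=0$ acts on a fourth point $C^{-1}(bb^*,b)$, $b\in M_r(\C)$, by unitary conjugation of $b$. So the classification of quadruples contains the wild problem of classifying square matrices up to unitary similarity.

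\section*{References}
\begin{description}
\item[{[BI04]}] Burger, M., and A. Iozzi, \emph{Bounded K\"ahler class rigidity of actions on Hermitian symmetric spaces}, Ann. Sci. \'Ecole Norm. Sup. {\bf37} (2004), 77--103.
\item[{[BIW07]}] Burger, M., A. Iozzi, and A. Wienhard, \emph{Hermitian symmetric spaces and K\"ahler rigidity}, Transform. Groups {\bf12} (2007), 5--32.
\item[{[Ca32]}] Cartan, \'E., \emph{Sur le groupe de la g\'eom\'etrie hypersph\'erique}, Comment. Math. Helv. {\bf4} (1932), 158--171.
\item[{[Cl07]}] Clerc, J.-L., \emph{An invariant for triples in the Shilov boundary of a bounded symmetric domain}, Comm. Anal. Geom. {\bf15} (2007), 147--173.
\item[{[Cl09]}] Clerc, J.-L., \emph{Geometry of the Shilov boundary of a bounded symmetric domain}, J. Geom. Symmetry Phys. {\bf13} (2009), 25--74.
\item[{[CN06]}] Clerc, J.-L., and K.-H. Neeb, \emph{Orbits of triples in the Shilov boundary of a bounded symmetric domain}, Transform. Groups {\bf11} (2006), 387--426. We follow the numbering of arXiv:math/0511259.
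\item[{[C\O03]}] Clerc, J.-L., and B. {\O}rsted, \emph{The Gromov norm of the Kaehler class and the Maslov index}, Asian J. Math. {\bf7} (2003), 269--296.
\item[{[FP57]}] Fan, K., and G. Pall, \emph{Imbedding conditions for Hermitian and normal matrices}, Canad. J. Math. {\bf9} (1957), 298--304.
\item[{[FK94]}] Faraut, J., and A. Kor\'anyi, ``Analysis on Symmetric Cones,'' Oxford University Press, 1994.
\item[{[FJ03]}] Furtado, S., and C. R. Johnson, \emph{Spectral variation under congruence for a nonsingular matrix with $0$ on the boundary of its field of values}, Linear Algebra Appl. {\bf359} (2003), 67--78.
\item[{[KS90]}] Kashiwara, M., and P. Schapira, ``Sheaves on Manifolds,'' Springer-Verlag, 1990.
\item[{[LR05]}] Lancaster, P., and L. Rodman, \emph{Canonical forms for Hermitian matrix pairs under strict equivalence and congruence}, SIAM Review {\bf47} (2005), 407--443.
\item[{[Lo77]}] Loos, O., ``Bounded Symmetric Domains and Jordan Pairs,'' Lecture Notes, Irvine, 1977.
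\item[{[Ma13]}] Matsuki, T., \emph{An example of orthogonal triple flag variety of finite type}, J. Algebra {\bf375} (2013), 148--187; arXiv:1011.6468.
\item[{[Po15]}] Pozzetti, M. B., \emph{Maximal representations of complex hyperbolic lattices into $\mathrm{SU}(m,n)$}, Geom. Funct. Anal. {\bf25} (2015), 1290--1332; arXiv:1407.3903.
\item[{[Ti74]}] Tits, J., ``Buildings of Spherical Type and Finite BN-Pairs,'' Lecture Notes in Math. {\bf386}, Springer-Verlag, 1974.
\end{description}

\end{document}
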